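\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\AZ}{\mathscr{AZ}}
\newcommand{\bAZ}{\mathbf{AZ}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bc}{\mathbf c}
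\newcommand{\br}{\mathbf r}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\IC}{IC}

\title[Aubert--Zelevinsky Duality as a Fourier Transform]{Aubert--Zelevinsky Duality as a Fourier Transform for Reductive $p$-adic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For unipotent representations of inner forms of adjoint unramified groups, Antor and Okada expressed the Aubert--Zelevinsky involution through Fourier transform and compact complex conjugation. We extend their formula to arbitrary connected reductive groups, where it must be corrected by a sign character, and we lift it to an isomorphism of functors. The result holds whenever the local Langlands correspondence comes from an equivalence with modules over an Ext algebra of perverse sheaves. In particular, it is unconditional for unipotent representations of every connected reductive group and for principal series of every quasi-split group.

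The main step is geometric: on any representation of a complex reductive group with finitely many orbits, the Hermitian Fourier transform is a relative Serre functor.

By a second argument, we show for every quasi-split group and its pure inner forms that the formula on irreducible representations follows from the $p$-adic Kazhdan--Lusztig hypothesis and the usual compatibilities with parabolic induction. The microlocal Hiraga conjecture follows in both settings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$. The Grothendieck group of finite length smooth representations of $G$ carries the involution
\begin{equation}\label{eq:AZ}
\AZ=\sum_P(-1)^{a(P)}\,i_P^G\circ r_P^G
\end{equation}
of Zelevinsky \cite{Ze} and Aubert \cite{Au}. The sum is over standard parabolic subgroups, and $a(P)$ is the split rank of the center of the Levi quotient. Up to sign, $\AZ$ sends an irreducible representation $\pi$ to an irreducible representation $|\AZ(\pi)|$. It is induced, up to the same sign, by an exact functor $\bAZ$ \cite{Au,SS,BBK}.

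The resulting map on enhanced $L$-parameters is expected to be a kind of Fourier transform \cite[\S10.3.4]{CFMMX}. Building on Evens--Mirkovi\'c \cite{EM}, Antor and Okada \cite[Theorem A]{AO} proved a precise statement for unipotent representations of inner forms of adjoint unramified groups. Since then, Ciubotaru--Okada \cite[Theorem 9.8]{CO} have treated stable distributions on classical groups, and Lo--Ray \cite{LR} have described parabolic induction geometrically as a step towards the general case.

This paper gives a formula for arbitrary $G$ and arbitrary infinitesimal parameters, and an isomorphism of functors underlying it. We begin with the form of the correspondence that we use.

\subsection{The Local Langlands Correspondence and Ext Algebras}
For an infinitesimal parameter $\lambda:W_F\to{}^LG$ put
\[
V_\lambda=\{N\in\mathfrak g^\vee:\Ad(\lambda(w))N=\|w\|N\text{ for all }w\in W_F\}.
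\]
Let $H_\lambda$ be the centralizer of $\lambda$ in $G^\vee$, or its usual variant for inner forms that are not pure (Section \ref{sec:notation}). This is a reductive group, often disconnected, with finitely many orbits on $V_\lambda$. Following Vogan \cite{Vo}, we identify an enhanced parameter $(\lambda,N,\rho)$ with the simple $H_\lambda$-equivariant perverse sheaf $\IC(N,\rho)$ on $V_\lambda$. Given a local Langlands correspondence, let $\cP(\pi)$ be the sheaf attached to $\pi$.

A \emph{block} is a class of simple perverse sheaves for the equivalence relation generated by $\Ext^*_{H_\lambda}(\cP,\cP')\ne0$. For a union of blocks $\cB$ put
\[
\cL_\cB=\bigoplus_{\cP\in\cB}\cP,\qquad E_\cB=\Ext^*_{H_\lambda}(\cL_\cB,\cL_\cB).
\]
Let $\Mod^{nil}(E_\cB)$ be the category of finite-dimensional ungraded modules on which $E_\cB^{>0}$ acts nilpotently. It has one simple object $\C_\cP$ for each $\cP\in\cB$. Let $\Rep^{fl}_{(M,\omega)}(G)$ be the category of finite length representations whose constituents have cuspidal support $(M,\omega)$.

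\begin{definition}\label{def:cat}
A local Langlands correspondence is \emph{categorical at} $(M,\omega)$ if there are $\lambda$, a union of blocks $\cB$ on $V_\lambda$, and a $\C$-linear equivalence
\[
\Psi:\Rep^{fl}_{(M,\omega)}(G)\xrightarrow{\ \sim\ }\Mod^{nil}(E_\cB)
\]
such that $\cP(\pi)\in\cB$ and $\Psi(\pi)\cong\C_{\cP(\pi)}$ for every irreducible object $\pi$.
\end{definition}

This is the $p$-adic analogue of Soergel's conjecture; compare \cite{BCHN}. We do not ask that $\Psi$ be compatible with parabolic induction or Jacquet functors.

\subsection{Operations on $L$-parameters}
We use two operations on the equivariant derived category $D_{H_\lambda}(V_\lambda)$.
\begin{enumerate}
\item \textbf{Hermitian Fourier transform:} Choose a Hermitian inner product on $V_\lambda$ that is invariant under a maximal compact subgroup of $H_\lambda$. It gives a conjugate-linear bijection $V_\lambda\to V_\lambda^*$. Let $\sF$ be the Fourier transform followed by pullback along this bijection.
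\item \textbf{Orientation twist:} This is the tensor product with the quadratic character
\[
\epsilon:\pi_0(H_\lambda)\to\{\pm1\},\qquad \epsilon(g)=\det(\Ad(g)\mid\fh_\lambda).
\]
\end{enumerate}
Put $\sS=\epsilon\otimes\sF$. This functor induces an involution of the set of simple perverse sheaves that does not depend on the choices. We will see that it preserves every block. It therefore induces an automorphism $\alpha$ of $E_\cB$, well defined up to inner automorphisms.

\begin{theoremintro}[Section \ref{sec:proofA}]\label{thm:A}
Let $G$ be any connected reductive group over $F$. Suppose that the local Langlands correspondence is categorical at $(M,\omega)$, and let $\pi$ be irreducible with this cuspidal support.
\begin{enumerate}
\item The parameter of the dual is given by
\begin{equation}\label{eq:main}
\cP(|\AZ(\pi)|)\cong\epsilon\otimes\sF(\cP(\pi)).
\end{equation}
\item There is an isomorphism of functors $\Psi\circ\bAZ\cong\alpha_*\circ\Psi$.
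\item The sign in $\AZ(\pi)=\pm|\AZ(\pi)|$ is $(-1)^{\dim Z(L^\circ)}$, where $(L,\mathcal C,\mathcal E)$ is the cuspidal quasi-support of $\cP(\pi)$.
\end{enumerate}
The hypothesis holds for the correspondence of \cite{AO} and for those listed in \cite[Theorem E]{So1}. The latter cover
\begin{itemize}
\item unipotent representations of every connected reductive group, of any isogeny type and with any ramification \cite{So2};
\item principal series representations of every quasi-split group;
\item all representations of inner forms of $\mathrm{GL}_n$ and $\mathrm{SL}_n$;
\item all representations of the classical groups of \cite{AMS3}, for $F$ of characteristic zero.
\end{itemize}
\end{theoremintro}

The use of the compact form is due to Antor and Okada. In their setting $H_\lambda$ is connected, so $\epsilon=1$, and \eqref{eq:main} reduces to the first formula of \cite[Theorem A(2)]{AO} (Remark \ref{rmk:AO}). Part (2) provides a categorical statement of the kind they anticipate.

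The character $\epsilon$ is already needed for unipotent representations of $\mathrm{SL}_2$. The principal series induced from the unramified character of order two is a sum $\pi^+\oplus\pi^-$, and \eqref{eq:AZ} gives $\AZ(\pi^+)=-\pi^-$. Here $V_\lambda=0$ and $H_\lambda\cong\mathrm O_2(\C)$. Every operation considered in \cite{AO} fixes both enhancements, whereas $\epsilon$ exchanges them. Related signs occur in endoscopic treatments of the involution \cite{Hi,AGIKMS}.

\subsection{The Kazhdan--Lusztig Hypothesis}
Equation \eqref{eq:main} makes sense for any correspondence, so one would like to deduce it from numerical properties alone. Lo and Ray \cite{LR} show that the $p$-adic Kazhdan--Lusztig hypothesis, together with standard desiderata, makes parabolic induction transpose to restriction of sheaves. We recall this property as Hypothesis \ref{hyp}.

\begin{theoremintro}[Theorem \ref{thm:KL}]\label{thm:B}
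Let $G$ be any quasi-split group. If the local Langlands correspondence for $G$ and its Levi subgroups satisfies Hypothesis \ref{hyp}, then \eqref{eq:main} holds for every irreducible representation of every pure inner form of $G$.
\end{theoremintro}

We do not construct any new case of the correspondence. Outside the cases listed above, our results are conditional on Definition \ref{def:cat} or on Hypothesis \ref{hyp}. In particular, we do not know whether the bijection for tame groups in \cite{Mi} has either property.

\subsection{Proof Outline}
The proof in \cite{AO} computes each operation on generators of a graded Hecke algebra. We instead characterize both sides intrinsically. By \cite{SS,BBK}, the inverse of $\bAZ$ is a shift of the Serre functor, and a Serre functor is preserved by any linear equivalence. The geometric counterpart is the following.

\begin{theoremintro}[Theorem \ref{thm:serre}]\label{thm:C}
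Let $H$ be a complex reductive group, possibly disconnected, acting linearly on $V$ with finitely many orbits. For $A,B\in D_H(V)$ there is a natural isomorphism
\[
\RHom_V(A,B)^\vee\cong\RHom_V(B,\sF A)[\dim V]\qquad\text{in }D_H(\pt).
\]
\end{theoremintro}

Thus $\sF$ is determined by the category and not by a real structure. This explains the appearance of the compact form, a point left open in \cite{AO}. The character $\epsilon$ enters through Poincar\'e duality when we pass to equivariant Ext groups. Serre functors for sheaves with finitely many orbits were described in other terms in \cite{GY}, and a microlocal description by wrapping is given in \cite{KuL}. For graded Hecke algebras see \cite{Ch}.

The proof of Theorem \ref{thm:B} does not use Theorem \ref{thm:C}. As suggested in \cite{LR}, compatibility with Levi subgroups handles induced representations; an induction on the rank is also used in \cite{CO}. We compute the Fourier transform on the remaining elliptic part. We then conclude from the fact that a unipotent signed permutation matrix is the identity.

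\subsection{Microlocal $A$-packets and the Hiraga Conjecture}
Let $\Pi^{mic}_C$ be the microlocal packet of an orbit $C\subset V_\lambda$, and let $C\mapsto\hat C$ be the Pyasetskii involution. For an Arthur parameter $\psi$, let $\psi^t$ be the parameter with the two $\mathrm{SL}_2$-factors exchanged.

\begin{theoremintro}[Theorem \ref{thm:hiraga}]\label{thm:D}
In the setting of Theorem \ref{thm:A} or \ref{thm:B}, we have $\pi\in\Pi^{mic}_C$ if and only if $|\AZ(\pi)|\in\Pi^{mic}_{\hat C}$. In particular, $|\AZ|(\Pi^{mic}_\psi)=\Pi^{mic}_{\psi^t}$ holds unconditionally for all unipotent Arthur parameters of all connected reductive groups.
\end{theoremintro}

For inner forms of split adjoint groups the last assertion is \cite[Theorem D]{AO}. The statement for general orbits is conjectured in \cite{HL}; see also \cite[Conjecture 13.1]{CHL}.

\section{Notation}\label{sec:notation}

Let $q$ be the cardinality of the residue field of $F$. Complex reductive groups may be disconnected. Their Lie algebras are denoted by gothic letters, and $H(x,y,\dots)$ is the common centralizer or stabilizer of $x,y,\dots$ in $H$.

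We write $D_H(X)$ for the bounded equivariant derived category of constructible sheaves of complex vector spaces \cite{BL}, and $\mathbb D$ for Verdier duality. All operations on sheaves, including the section functors $\Gamma$, are derived.

Let $J$ be a complex reductive group, let $\sigma\in\mathfrak j$ be hyperbolic semisimple, and let $r\in\R^\times$. We call
\begin{equation}\label{eq:pair}
H=J(\sigma),\qquad V=\{x\in\mathfrak j:[\sigma,x]=2rx\}
\end{equation}
the \emph{Vogan pair} of $(J,\sigma,r)$. The group $H$ has finitely many orbits on $V$ \cite{KL}.

The polar decomposition of the image of Frobenius gives $\lambda(w)=\lambda_c(w)\|w\|^{\sigma/2r}$, with $\lambda_c$ bounded and $r=-\frac12\log q$. Then $(G^\vee(\lambda),V_\lambda)$ is the Vogan pair of $J=G^\vee(\lambda_c)$; see \cite[\S5]{CFMMX}. The conventions for general inner forms replace $J$ by another group with the same Lie algebra, such as a finite cover or the group of \cite[\S3]{AMS2}. In every convention we put $H_\lambda=J(\sigma)$, so that enhancements of $(\lambda,N)$ are representations of $\pi_0(H_\lambda(N))$.

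\section{Fourier Transform and Serre Duality}\label{sec:serre}

In this section $H$ is any complex reductive group acting linearly on a vector space $V$ of dimension $n$ with finitely many orbits. The divisible group $\C^\times$ permutes the finite set of orbits by scaling, so it fixes each of them. Hence all objects of $D_H(V)$ are conic, and $x\in\fh x$ for all $x\in V$.

\subsection{The Hermitian Fourier Transform}
Fix a maximal compact subgroup $U\subset H$. Let $\tau_c$ be the antiholomorphic involution of $H$ with fixed group $U$; we use the same letter for its derivative. Since $H/U$ is contractible, restriction from $H$-equivariant to $U$-equivariant complexes is fully faithful \cite[3.7.3]{BL}. It is an equivalence on a point.

Fix a $U$-invariant Hermitian inner product on $V$, linear in the first variable, and put $Q(x,y)=\operatorname{Re}\langle x,y\rangle$. The adjoint of $X\in\fh$ on $V$ is $X^*=-\tau_c(X)$, which again lies in $\fh$. The map
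\[
\kappa:V\to V^*,\qquad\kappa(y)=-\langle\,\cdot\,,y\rangle,
\]
satisfies $\kappa(gy)=\tau_c(g)\kappa(y)$ for $g\in H$.

Let $\check A\in D_H(V^*)$ be the Fourier--Sato transform of $A$, shifted by $[n]$, and define $\sF A=(\tau_c,\kappa)^*\check A$. This is an autoequivalence of $D_H(V)$ that preserves perverse sheaves \cite[3.7.9, 10.3.18]{KS}. With $p_1,p_2:V\times V\to V$ the projections, \cite[3.7.7]{KS} gives $U$-equivariant isomorphisms
\begin{equation}\label{eq:kernel}
\sF A\cong p_{2*}\Gamma_{\{Q\le0\}}\,p_1^*A\,[n]\cong p_{2!}\big((p_1^*A)_{\{Q\ge0\}}\big)[n].
\end{equation}

The group $\mathrm{GL}(V)^H$ is connected, so it fixes the isomorphism class of each simple perverse sheaf. It contains $-1$, so Fourier inversion shows that $\sF$ is an involution on these classes. It acts transitively on the $U$-invariant inner products, and all choices of $U$ are conjugate. Hence this involution does not depend on the choices.

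The character $\epsilon=\det\circ\Ad$ of $H$ is trivial on $H^\circ$ and real on $U$, so it is quadratic. By \eqref{eq:kernel}, twisting by $\epsilon$ commutes with $\sF$. We put $\sS=\epsilon\otimes\sF$.

\begin{remark}\label{rmk:AO}
Let $(H,V)=(H_\lambda,V_\lambda)$ and let $B$ be the Killing form of $\mathfrak g^\vee$. Take a compact conjugation $\tau_c$ of $J$ with $\tau_c(\sigma)=-\sigma$. It restricts to a compact conjugation of $H$, and we may take $\langle x,y\rangle=-B(x,\tau_cy)$. Then $\kappa(y)=B(\,\cdot\,,\tau_cy)$. So in the setting of \cite{AO}, the functor $\sF$ induces their operation $\tau^u_{c,s_c}\circ\mathrm{FT}^u_{s_c}$.
\end{remark}

\subsection{A Transversality Lemma}
Let $S\subset V$ be the unit sphere. The orbits form a Whitney stratification of $V$ transverse to $S$. They therefore induce Whitney stratifications of $S$ and $S\times S$.

\begin{lemma}\label{lem:crit}
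The restriction of $Q$ to a stratum of $S\times S$ has no critical value in $(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$ is a critical point with $c=Q(x,y)\in(0,1)$. The space $\fh x$ is the $Q$-orthogonal sum of $\R x$ and $T_x(Hx\cap S)$. Hence $y-cx$ is $Q$-orthogonal to $\fh x$. As $\fh x$ is a complex subspace, $y-cx$ is also orthogonal to it for the Hermitian form. In the same way $x-cy\perp\fh y$. Thus $\langle x,y\rangle=c$, and for all $X\in\fh$,
\[
\langle Xx,y\rangle=c\langle Xx,x\rangle,\qquad\langle Xy,x\rangle=c\langle Xy,y\rangle.
\]
Applying the first equation to $X^*$ and conjugating gives $\langle Xy,x\rangle=c\langle Xx,x\rangle$. Since $c\ne0$, the numbers $\langle Xx,x\rangle$ and $\langle Xy,y\rangle$ have a common value $\mu(X)$. We have shown that
\[
\langle Xv,w\rangle=\mu(X)\langle v,w\rangle
\]
for $v,w\in\{x,y\}$, and hence for all $v,w$ in $W=\C x+\C y$.

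It follows that if $v$ and $Xv$ both lie in $W$, then $Xv=\mu(X)v$. So $\fh v\cap W\subset\C v$ for every $v\in W$. On the other hand, one of the finitely many orbits contains a dense open subset of $W$, and $W\subset\fh v$ for $v$ in this subset. Since $|\langle x,y\rangle|<1$, we have $\dim W=2$. This is a contradiction.
\end{proof}

\subsection{Serre Duality}
For $A,B\in D_H(V)$ let $\bHom(A,B)\in D_H(\pt)\simeq D_U(\pt)$ be the direct image of $\mathcal Hom(A,B)$. This is $\RHom_V(A,B)$ with its equivariant structure.

\begin{theorem}\label{thm:serre}
There is an isomorphism $\bHom(A,B)^\vee\cong\bHom(B,\sF A)[n]$, natural in $A$ and $B$ and compatible with shifts.
\end{theorem}

\begin{proof}
We work $U$-equivariantly. Put
\[
\cG=A\boxtimes\mathbb DB\cong\mathcal Hom(p_2^*B,p_1^!A),
\]
using \cite[3.4.4]{KS}, and let $\delta:V\to V\times V$ be the diagonal. We have $p_1^!=p_1^*[2n]$. Hence \eqref{eq:kernel}, adjunction and Verdier duality give
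\[
\bHom(B,\sF A)[n]\cong\Gamma_{\{Q\le0\}}(V\times V,\cG),\qquad
\bHom(A,B)^\vee\cong\Gamma_c(V,\delta^*\cG).
\]
The form $Q$ is positive definite on the diagonal. So there are natural morphisms
\[
\Gamma_{\{Q\le0\}}(V\times V,\cG)\xrightarrow{\ u\ }\Gamma_{\{0\}}(V,\delta^*\cG)\xrightarrow{\ v\ }\Gamma_c(V,\delta^*\cG).
\]
To show that they are isomorphisms we may forget the equivariance.

By conicity \cite[3.7.5]{KS}, $v$ is an isomorphism. So is $\Gamma(V\times V,\cG)\to\Gamma(V,\delta^*\cG)$, since both sides are the stalk at the origin. Comparing the triangles for sections with support, we see that $u$ is an isomorphism provided that
\begin{equation}\label{eq:restr}
\Gamma(\{Q>0\},\cG)\to\Gamma(V\smallsetminus\{0\},\delta^*\cG)
\end{equation}
is one.

Let $f:S\times S\to[-1,1]$ be the restriction of $Q$, and put $\mathcal K=f_*(\cG|_{S\times S})$. The fiber $f^{-1}(1)$ is the diagonal of $S$. As $\cG$ is conic in each variable separately, \eqref{eq:restr} is identified with the map $\Gamma((0,1],\mathcal K)\to\mathcal K_1$. By Lemma \ref{lem:crit} and Thom's first isotopy lemma, $\mathcal K$ has locally constant cohomology on $(0,1)$. Hence this map is an isomorphism.
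\end{proof}

Embed $U$ in a unitary group $\mathrm U_k$ and put $R=H^*_{\mathrm U_k}(\pt)=\C[c_1,\dots,c_k]$. By \cite[12.7.2]{BL}, $D_{\mathrm U_k}(\pt)$ is equivalent to the derived category of finitely generated dg $R$-modules, compatibly with duality and cohomology. Let $\mathbf C(A,B)$ be the dg module given by the direct image of $\bHom(A,B)$ along $BU\to B\mathrm U_k$. Its cohomology is $\Ext^*_H(A,B)$, which is therefore finite over $R$.

\begin{corollary}\label{cor:dg}
With $m=n+\dim(\mathrm U_k/U)$, there is a natural isomorphism
\[
\RHom_R(\mathbf C(A,B),R)\cong\mathbf C(B,\sS A)[m].
\]
In particular, $\sS$ preserves every block.
\end{corollary}

\begin{proof}
The map $BU\to B\mathrm U_k$ is a bundle whose fiber is the closed manifold $\mathrm U_k/U$. Its relative orientation sheaf is given by the character $\det(\mathfrak u_k/\mathfrak u)=\epsilon$ of $U$. The isomorphism now follows from Theorem \ref{thm:serre} and Poincar\'e duality along the fibers. For a simple perverse sheaf $\cP$ we have $\mathbf C(\cP,\cP)\neq0$, and so $\Ext^*_H(\cP,\sS\cP)\ne0$.
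\end{proof}

\section{Ext Algebras and the Local Langlands Correspondence}

In this section $(H,V)$ is the Vogan pair of $(J,\sigma,r)$.

\subsection{Geometric Graded Hecke Algebras}
A cocharacter $\chi$ of $H$ defines a parabolic subgroup $H_{\ge0}$ and a subspace $V_{\ge0}$. Let $\Ind_\chi$ be pull-push along
\[
V^\chi/H(\chi)\leftarrow V_{\ge0}/H_{\ge0}\to V/H,
\]
and let $\Res_\chi$ be its left adjoint.

A \emph{cuspidal quasi-support} of $J$ is a triple $\bc=(L,\mathcal C,\mathcal E)$ of the following kind \cite{AMS1}. The group $L$ is the centralizer in $J$ of the torus $T=Z(L^\circ)^\circ$, and $\mathcal E$ is an irreducible $L$-equivariant cuspidal local system on the nilpotent orbit $\mathcal C\subset\mathfrak l$. We call $\bc$ \emph{adapted} if $\sigma\in\mathfrak l$ and $\mathcal C\cap V\ne\emptyset$.

Let $\bc$ be adapted. Since $\mathcal C$ is distinguished, $\mathcal C\cap V$ is the open $L(\sigma)$-orbit in $\mathfrak l\cap V$. For $x$ in this orbit, $L(\sigma,x)$ has identity component $T$ and component group $\pi_0(L(x))$. Let $A_\bc$ be the extension by zero of $\mathcal E|_{\mathcal C\cap V}$ to $\mathfrak l\cap V$. We say that $\Ind_\chi A_\bc$ is \emph{induced from} $\bc$ if $\chi$ is a cocharacter of $T$ with $J(\chi)=L$. We use two results of Lusztig \cite{Lu2}.
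\begin{enumerate}
\item[(L1)] The sheaf $A_\bc$ is clean. It is killed by both adjoints of $\Ind_\chi$ for each cocharacter $\chi$ of $L(\sigma)$ that does not factor through $T$.
\item[(L2)] Up to shift, every simple perverse sheaf is a summand of a complex induced from some adapted $\bc$.
\end{enumerate}
Lusztig treats connected groups. In general, (L1) can be checked on identity components, and (L2) follows by inducing from $H^\circ$ to $H$.

Attached to $\bc$ is a twisted graded Hecke algebra $\mathbb H=\mathbb H(J,\bc)$ over $\C[\br]$. It is free of finite rank over $\C[\mathfrak t][\br]$, and $(\sigma,r)$ determines a central character of it. Let $J'\subset J$ be generated by $J^\circ$ and the stabilizer of $\bc$. Put $H'=J'(\sigma)$ and $\hat H=H'\times\C^\times$, where $z\in\C^\times$ acts on $V$ by $z^{-2}$, and identify $\C[\br]$ with $H^*_{\C^\times}(\pt)$.

The next theorem is due to Lusztig \cite{Lu1} for connected groups. For the general case see \cite{So1}, especially Proposition 2.4, Theorem 2.5 and Theorems C and D there, and \cite[Lemma 3.21 and \S4]{AMS1} for the passage from $J'$ to $J$.

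\begin{theorem}\label{thm:known}
There is a semisimple complex $K\in D_{\hat H}(V)$ with the following properties.
\begin{enumerate}
\item The set $\cB'$ of its simple perverse constituents consists of the constituents of the complexes in $D_{H'}(V)$ induced from adapted $J'$-conjugates of $\bc$.
\item The algebra $\hat E=\Ext^*_{\hat H}(K,K)$ lives in even degrees. The categories of finite length modules over $\mathbb H$ and over $\hat E$ with generalized central character $(\sigma,r)$ are $\C[\br]$-linearly equivalent.
\item The functor $\ind_{H'}^H$ maps $\cB'$ bijectively onto a set $\cB_\bc$ of simple perverse sheaves. If $\ind_{H'}^H\cP'=\IC(N,\rho)$, then the simple $\mathbb H$-module with parameter $(\sigma,N,\rho,r)$ corresponds to the simple $\hat E$-module that is not killed by the projector onto a summand $\cP'[i]$ of $K$.
\end{enumerate}
\end{theorem}

The members of $\cB_\bc$ are said to have cuspidal quasi-support $\bc$.

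\subsection{Blocks and Nilpotent Modules}
We now put Theorem \ref{thm:known} in the form required by Definition \ref{def:cat}. The first step is the usual Mackey argument, as in \cite{Lu2}.

\begin{lemma}\label{lem:block}
The set $\cB_\bc$ is a union of blocks, and $\ind_{H'}^H$ induces an isomorphism $E_{\cB'}\cong E_{\cB_\bc}$.
\end{lemma}

\begin{proof}
We first work in $J'$ and show that $\cB'$ is a union of blocks. By (L2) it suffices to prove that
\[
\Ext^*_{H'}(\Ind_{\chi_1}A_{\bc_1},\Ind_{\chi_2}A_{\bc_2})=\Ext^*(\Res_{\chi_2}\Ind_{\chi_1}A_{\bc_1},A_{\bc_2})
\]
vanishes unless $\bc_1$ and $\bc_2$ are conjugate.

Stratify $H'$ by the double cosets of the two parabolic subgroups. Choose representatives $g$ such that $g\chi_1$ commutes with $\chi_2$. By base change, $\Res_{\chi_2}\Ind_{\chi_1}A_{\bc_1}$ is an iterated extension of shifts of the complexes $\Ind_{g\chi_1}\Res_{\chi_2}A_{g\bc_1}$. Suppose that one of them has a non-zero Ext group to $A_{\bc_2}$. After conjugating we may take $g=1$.

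By (L1), $\chi_2$ factors through $T_1$ and $\chi_1$ factors through $T_2$. So $L_1=L_2$ and $\Ext^*(A_{\bc_1},A_{\bc_2})\ne0$. This group can be computed on the open orbit. As $T_1$ is central in $L_1$, it equals $\Hom(A_{\bc_1},A_{\bc_2})\otimes H^*_{T_1}(\pt)$. Hence $A_{\bc_1}\cong A_{\bc_2}$, and so $\bc_1=\bc_2$.

Now let $\cP$ be a simple $H$-equivariant perverse sheaf. Its restriction to $H'$ is semisimple. By adjunction, $\cP''\in\cB'$ occurs in it once if $\cP=\ind_{H'}^H\cP''$, and not at all otherwise. Both assertions follow from
\[
\Ext^*_H(\ind_{H'}^H\cP',\cP)=\Ext^*_{H'}(\cP',\cP)
\]
and the same identity with the arguments exchanged.
\end{proof}

The first part of the next proposition is a variant of \cite[Theorem B]{So1}.

\begin{proposition}\label{prop:hecke}
\leavevmode
\begin{enumerate}
\item The category of finite length $\mathbb H/(\br-r)$-modules with generalized central character $(\sigma,r)$ is equivalent to $\Mod^{nil}(E_{\cB_\bc})$. The simple module with parameter $(\sigma,N,\rho,r)$ corresponds to $\C_{\IC(N,\rho)}$.
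\item For any union of blocks $\cB$, one can shift the summands of $\cL_\cB$ so that its Ext algebra lives in even degrees.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset\hat H$ be the smallest torus whose Lie algebra contains $(\sigma,r)$. It is central and acts trivially on $V$. Since $Z$ is connected and $K$ is a sum of shifted perverse sheaves, the pullbacks of $K$ along the multiplication and the projection $\hat H\times Z\to\hat H$ are isomorphic, summand by summand. This gives a homomorphism of graded algebras
\[
\hat E\to\hat E\otimes H^*_Z(\pt)=\hat E\otimes\C[\mathfrak z]
\]
whose evaluation at $0\in\mathfrak z$ is the identity.

Let $t:\hat E\to\hat E$ be its evaluation at $(\sigma,r)$. Then $t-\mathrm{id}$ lowers degrees, so $t$ is an automorphism. It fixes the projectors onto the summands of $K$. It is compatible with translation by $(\sigma,r)$ on $H^*_{\hat H}(\pt)=\C[\hat\fh]^{\hat H}$; in particular $t(\br)=\br+r$. Twisting by $t$ therefore identifies the category in (1) with the category of finite-dimensional $\hat E/\br\hat E$-modules on which $H^{>0}_{\hat H}(\pt)$ acts nilpotently.

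As $r\ne0$, inspection of the terms of lowest degree shows that $\br+r$ is not a zero divisor in $\hat E$. Applying $t^{-1}$, neither is $\br$. The Gysin sequence then gives $\hat E/\br\hat E=\Ext^*_{H'}(K,K)$. This algebra is Morita equivalent to $E_{\cB'}\cong E_{\cB_\bc}$, which proves (1). It also lives in even degrees. This proves (2), since every block lies in some $\cB_\bc$ by (L2) and Lemma \ref{lem:block}.
\end{proof}

\begin{corollary}\label{cor:cases}
The correspondences listed in Theorem \ref{thm:A} are categorical.
\end{corollary}

\begin{proof}
In each case $\Rep^{fl}_{(M,\omega)}(G)$ is equivalent to a category of $\mathbb H/(\br-r)$-modules as in Proposition \ref{prop:hecke}(1). Under this equivalence, the representation with parameter $(\lambda,N,\rho)$ goes to the simple module with parameter $(\sigma,N,\rho,r)$. See \cite[\S4]{AO} and \cite[Theorem E and its proof]{So1}. Now apply Lemma \ref{lem:block} and Proposition \ref{prop:hecke}.
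\end{proof}

\subsection{The Serre Functor of an Ext Algebra}

\begin{lemma}\label{lem:AR}
Let $A$ be a $\C$-algebra that is finite over a finitely generated central subalgebra, and let $\mathfrak m$ be a maximal ideal of that subalgebra. Let $\cM$ be the category of finite-dimensional modules killed by a power of $\mathfrak m$. Then Ext groups in $\cM$ agree with Ext groups over $A$.
\end{lemma}

\begin{proof}
Let $X\in\cM$ be a submodule of a finitely generated module $Y$. By the Artin--Rees lemma, $X$ embeds in $Y/\mathfrak m^jY\in\cM$ for large $j$. Now apply \cite[1.7.11]{KS}.
\end{proof}

Let $\cB$ be a non-empty union of blocks, and write $\cL=\cL_\cB$, $E=E_\cB$ and $\cM=\Mod^{nil}(E)$. The algebra $E$ is non-negatively graded, $E^0$ is a product of copies of $\C$, and $E$ is finite over $R$, which acts centrally. So Lemma \ref{lem:AR} applies to $\cM$ with $\mathfrak m=R^{>0}$.

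By Corollary \ref{cor:dg} we may choose an isomorphism $\sS\cL\cong\cL$. The functor $\sS$ then induces an automorphism $\alpha$ of $E$. We write $\alpha^*$ for pullback of modules and $\alpha_*$ for its inverse, so that $\alpha_*\C_\cP=\C_{\sS\cP}$.

\begin{proposition}\label{prop:nak}
Suppose that there are an integer $d$, an autoequivalence $\sD$ of $\cM$, and natural isomorphisms
\[
\Ext^i(X,Y)^*\cong\Ext^{d-i}(Y,\sD X)\qquad(X,Y\in\cM,\ i\in\mathbb Z).
\]
Then $E$ is a Cohen--Macaulay $R$-module of dimension $d$, and $\sD\cong\alpha^*$.
\end{proposition}

\begin{proof}
Ext groups in $\cM$ vanish above degree $d$. Hence the minimal graded projective resolution of $E^0=E/E^{>0}$ is finite, and every object of $\cM$ is perfect over $E$.

Consider the complex of $E$-bimodules $\Omega=\RHom_R(E,R)[k]$, where $E$ is viewed as an ordinary graded $R$-module. On complexes with finite-dimensional cohomology supported at $R^{>0}$, local duality identifies $\RHom_R(-,R)[k]$ with the linear dual. As $X$ is perfect, tensor-hom adjunction gives the standard formula (compare \cite[\S3]{IR})
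\begin{equation}\label{eq:loc}
\Hom(Y,\Omega\otimes^L_EX[j])\cong\Ext^{-j}(X,Y)^*\qquad(X,Y\in\cM).
\end{equation}
Both sides vanish unless $-d\le j\le0$.

The complex $\Omega\otimes^L_EX$ is bounded, with cohomology modules $\mathcal H^j\in\cM$. For $X\neq0$, let $a\le b$ be the lowest and highest degrees with $\mathcal H^j\ne0$. Taking $Y=\mathcal H^a$ and $j=a$ in \eqref{eq:loc} gives $a\ge-d$. For $j=b+d$ the left side is
\[
\Ext^d(Y,\mathcal H^b)\cong\Hom(\mathcal H^b,\sD Y)^*,
\]
which is non-zero for $Y=\sD^{-1}\mathcal H^b$. Thus $b\le-d$, and $\Omega\otimes_E^LX$ is concentrated in degree $-d$.

Taking $X=E^0$, we see that the minimal graded projective resolution of $\Omega$ as a complex of right modules has a single term, in degree $-d$. So $\Ext^j_R(E,R)=0$ for $j\ne k-d$, which is the first assertion. Put $\Omega_0=\Ext_R^{k-d}(E,R)$. For $j=-d$, formula \eqref{eq:loc} gives natural isomorphisms
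\[
\Hom(Y,\Omega_0\otimes_EX)\cong\Ext^d(X,Y)^*\cong\Hom(Y,\sD X).
\]
Hence $\sD\cong\Omega_0\otimes_E-$.

It remains to identify $\Omega_0$. Shifting the summands of $\cL$ only changes the gradings. By Proposition \ref{prop:hecke}(2) we may therefore assume that $E$ is even, so that no Koszul signs occur. For a finitely generated dg $R$-module $\mathbf C$ there is a convergent spectral sequence, natural in $\mathbf C$,
\[
\Ext^*_R(H^*(\mathbf C),R)\Longrightarrow H^*(\RHom_R(\mathbf C,R)).
\]
For $\mathbf C=\mathbf C(\cL,\cL)$ it has just one non-zero column. Corollary \ref{cor:dg} thus gives $\Omega_0\cong\Ext^*_H(\cL,\sS\cL)$. By naturality in both arguments, the bimodule structure on the right is $e\cdot w\cdot e'=\sS(e)\circ w\circ e'$. So $\Omega_0$ is $E$ with its left action twisted by $\alpha$, and $\Omega_0\otimes_E-\cong\alpha^*$.
\end{proof}

\section{The Aubert--Zelevinsky Dual}

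\subsection{Homological Duality}
Fix a cuspidal support $(M,\omega)$, and let $d$ be the split rank of the center of $M$. Write $X^\vee$ for the contragredient of $X$, and put $D_h(X)=\Ext^d_G(X,C_c^\infty(G))$. The following theorem is due to Aubert, Bernstein, Schneider--Stuhler and Bernstein--Bezrukavnikov--Kazhdan.

\begin{theorem}[\cite{Au,SS,BBK}; see also \cite{FP}]\label{thm:BBK}
Let $X\in\Rep^{fl}_{(M,\omega)}(G)$.
\begin{enumerate}
\item $X$ has a finite resolution by finitely generated projective representations, and $\Ext^i_G(X,C_c^\infty(G))=0$ for $i\neq d$. The representation $D_h(X)$ has finite length, and $D_hD_h(X)\cong X$ naturally.
\item Aubert's complex, whose terms are the summands of \eqref{eq:AZ} applied to $X$, has cohomology in a single degree. This cohomology $\bAZ(X)$ lies in $\Rep^{fl}_{(M,\omega)}(G)$, and $\AZ([X])=(-1)^d[\bAZ(X)]$.
\item There is a natural isomorphism $\bAZ(X)\cong D_h(X^\vee)$.
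\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
By Theorem \ref{thm:BBK}, the functor $\sD(X)=D_h(X)^\vee$ is inverse to $\bAZ$. By the same theorem,
\[
\RHom_G(X,Y)\cong D_h(X)\otimes^L_{C_c^\infty(G)}Y[-d].
\]
Taking linear duals gives natural isomorphisms
\begin{equation}\label{eq:SS}
\Ext^i_G(X,Y)^*\cong\Ext_G^{d-i}(Y,\sD X)\qquad\text{for }X,Y\in\Rep^{fl}_{(M,\omega)}(G).
\end{equation}

A Bernstein component is the module category of an algebra that is finite over its finitely generated center, and cuspidal supports correspond to maximal ideals of the center. By Lemma \ref{lem:AR}, the groups in \eqref{eq:SS} can be computed in the abelian category $\Rep^{fl}_{(M,\omega)}(G)$. So $\Psi$ transports \eqref{eq:SS} to $\Mod^{nil}(E_\cB)$. Proposition \ref{prop:nak} gives $\Psi\circ\sD\cong\alpha^*\circ\Psi$. Passing to inverses proves (2), and evaluating on simple objects proves (1).

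For (3), let $\cB_0\subset\cB\cap\cB_\bc$ be the block of $\cP(\pi)$, where $\bc=(L,\mathcal C,\mathcal E)$. By Proposition \ref{prop:nak}, the center of the category $\Mod^{nil}(E_{\cB_0})$ has Krull dimension $d$. By Proposition \ref{prop:hecke}, it is also the center of a direct factor of a completion of $\mathbb H/(\br-r)$. The latter algebra is finite and free over $\C[\mathfrak t]$, hence Cohen--Macaulay of dimension $\dim T$ over its center. So $d=\dim T=\dim Z(L^\circ)$, and (3) follows from Theorem \ref{thm:BBK}(2).

The last assertion of the theorem is Corollary \ref{cor:cases}. \qed

\section{Duality on Grothendieck Groups}

\subsection{Trace Functions}
Let $(H,V)$ be the Vogan pair of $(J,\sigma,r)$, and let $K(H,V)$ be the complexified Grothendieck group of $D_H(V)$. Define
\[
\Phi=(-1)^{\dim H+\dim V}\,\sS:K(H,V)\to K(H,V).
\]
If $s\in H$ has finite order and $T\subset H$ is a torus, then $(H(s),V^s)$ and $(H(T),V^T)$ are the Vogan pairs of $J(s)$ and $J(T)$. Let $\res_T:K(H,V)\to K(H(T),V^T)$ be pullback along the inclusion.

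For $A\in K(H,V)$ define an $H(s)$-invariant function on $V^s$ by
\[
f^s_A(x)=\sum_i(-1)^i\operatorname{tr}(s,\mathcal H^i(A)_x).
\]
Every component of a stabilizer $H(x)$ contains an element of finite order. So these functions determine $A$. Choose $U$ containing $s$. For an invariant function $f$ on $V^s$ put
\[
\hat f(y)=\int_{\{x\in V^s\,:\,Q(x,y)\ge0\}}f\,d\chi_c\qquad(y\in V^s),
\]
where $\chi_c$ is the Euler characteristic with compact supports.

\begin{lemma}\label{lem:trace}
We have $f^s_{\sF A}=(-1)^{\dim V}\widehat{f^s_A}$ and $f^s_{\Phi A}=(-1)^{\dim H(s)}\widehat{f^s_A}$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, the stalk of $\sF A$ at $y\in V^s$ is $\Gamma_c(\{Q(\cdot,y)\ge0\},A)[\dim V]$. The first identity is the Lefschetz formula for the finite order automorphism $s$ of this half-space. For the second, note that the non-real eigenvalues of $s$ on $\mathfrak u$ come in conjugate pairs. Hence $\epsilon(s)=(-1)^{\dim H-\dim H(s)}$.
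\end{proof}

\begin{lemma}\label{lem:res}
For every torus $T\subset H$ we have $\res_T\circ\,\Phi=\Phi\circ\res_T$.
\end{lemma}

\begin{proof}
Let $s\in H(T)$ have finite order, and let $y\in V^s\cap V^T$. Choose $U$ so that $U\cap H(T)$ is a maximal compact subgroup of $H(T)$ containing $s$. The compact torus $T\cap U$ preserves both $f^s_A$ and the domain of the integral $\widehat{f^s_A}(y)$. So the integral may be taken over its fixed points, which are the points in $V^T$. As $H(s)$ is reductive, $\dim H(s)\equiv\dim H(s,T)$ modulo $2$. Now apply Lemma \ref{lem:trace} to both Vogan pairs.
\end{proof}

\begin{proposition}\label{prop:ell}
Let $Z$ be a central torus of $J$. Suppose that $\res_TA=0$ for every torus $T\subset H$ not contained in $Z$. Then $\Phi A=(-1)^{\dim Z}A$.
\end{proposition}

\begin{proof}
We compare trace functions at $s$. If $f_A^s=0$, then $f^s_{\Phi A}=0$ by Lemma \ref{lem:trace}. So suppose that $f^s_A(x)\ne0$ for some $x$. By hypothesis, every torus of $H(s,x)$ then lies in $Z$.

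Choose an $\mathfrak{sl}_2$-triple $(x,h,x')$ in $\mathfrak j(s)$ with $[\sigma,h]=0$ \cite[2.4]{KL}. The element $\sigma-rh$ is semisimple and lies in $\fh(s,x)$, so it lies in $\mathfrak z$. Hence $\fh(s)$ and $V^s$ are the eigenspaces of $\operatorname{ad}h$ on $\mathfrak j(s)$ for the eigenvalues $0$ and $2$. By $\mathfrak{sl}_2$-theory, the orbit $O=H(s)x$ is open in $V^s$ and $H(s,x)$ is reductive. It follows that $H(s,x)^\circ=Z$, that $O$ is affine, and that
\[
m:=\dim V^s=\dim H(s)-\dim Z.
\]

Thus $f^s_A$ is a non-zero multiple of the indicator function $1_O$. By Lemma \ref{lem:res}, $\Phi A$ satisfies the same hypothesis as $A$, so $f^s_{\Phi A}$ is also a multiple of $1_O$. Therefore $\widehat{1_O}=e\cdot1_O$ for a scalar $e$. Fourier inversion on $V^s$ gives $e=\pm1$.

The inclusion $j:O\to V^s$ is affine, so $j_!\C_O[m]$ is perverse. Its Hermitian Fourier transform is then perverse, with stalkwise Euler characteristic $\widehat{1_O}$. On the open orbit a perverse sheaf is concentrated in degree $-m$, so $e=(-1)^m$. Lemma \ref{lem:trace} now gives
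\[
f^s_{\Phi A}=(-1)^{\dim H(s)+m}f^s_A=(-1)^{\dim Z}f^s_A.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $G$ be quasi-split and take $H_\lambda=G^\vee(\lambda)$. Assume that a bijective enhanced correspondence is given for the pure inner forms of $G$ and of its standard Levi subgroups. Let $R_\lambda(G)$ be the complex span of the irreducible representations of the pure inner forms of $G$ with infinitesimal parameter $\lambda$. Put $K_\lambda(G)=K(H_\lambda,V_\lambda)$. Vogan's pairing between these spaces is
\[
(\pi,\cP)=e(\pi)(-1)^{\dim\operatorname{supp}\cP}\,\delta_{\cP,\cP(\pi)},
\]
where $e(\pi)$ is the Kottwitz sign.

\begin{hypothesis}\label{hyp}
For standard Levi subgroups $M\subset M'\subset G$ and every infinitesimal parameter $\lambda$ of $M$, parabolic induction maps $R_\lambda(M)$ to $R_\lambda(M')$ and is transpose to the pullback $K_\lambda(M')\to K_\lambda(M)$.
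\end{hypothesis}

Suppose that $F$ has characteristic zero, that the correspondence respects isomorphisms and the Langlands classification, and that induction respects infinitesimal parameters. By \cite[Theorem 1.1]{LR}, Hypothesis \ref{hyp} is then equivalent to the Kazhdan--Lusztig hypothesis together with the expected decomposition of tempered induction, for all standard Levi subgroups.

\begin{theorem}\label{thm:KL}
Under Hypothesis \ref{hyp}, $\AZ$ preserves $R_\lambda(G)$ and is the transpose of $\Phi$. In particular, \eqref{eq:main} holds for all $\pi$.
\end{theorem}

\begin{proof}
By hypothesis, the constituents of a representation induced from an irreducible one share their infinitesimal parameter. As $\AZ$ preserves cuspidal supports, it preserves $R_\lambda(G)$. We argue by induction on the semisimple rank.

Let $I_\lambda\subset R_\lambda(G)$ be the sum of the images of the spaces $R_{\lambda'}(M)$, for $M$ a proper standard Levi subgroup and $\lambda'$ conjugate to $\lambda$ under $G^\vee$. The Levi subgroups of ${}^LG$ containing the image of $\lambda$ are the centralizers of the tori $T\subset H_\lambda$ \cite[Lemma 3.5]{Bo}, and the corresponding pullback map is $\res_T$. Such a Levi subgroup is proper exactly when $T$ is not contained in $Z=Z(G^\vee)^{W_F,\circ}$. Note that $\dim Z=a(G)$.

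The involution $\AZ$ commutes with parabolic induction \cite[Th\'eor\`eme 1.7]{Au}. So does the transpose $\Phi^t$, by Lemma \ref{lem:res}. By the inductive hypothesis, the two operators preserve $I_\lambda$ and agree on it.

By \eqref{eq:AZ}, $\AZ$ acts on $R_\lambda(G)/I_\lambda$ as $(-1)^{a(G)}$. The dual of this quotient is the common kernel of the maps $\res_T$ with $T\not\subset Z$. So $\Phi^t$ acts on it by the same scalar, by Proposition \ref{prop:ell}.

Hence $\AZ^{-1}\circ\Phi^t$ is unipotent. It permutes the finitely many irreducible representations in $R_\lambda(G)$ up to sign, so it has finite order. It is therefore the identity.
\end{proof}

\section{Microlocal $A$-packets}

Let $(H,V)=(H_\lambda,V_\lambda)$. For an orbit $C\subset V$, let $m_C(A)$ be the multiplicity of $\overline{T^*_CV}$ in the characteristic cycle of $A$. The microlocal packet of $C$ \cite{Vo,CFMMX} is
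\[
\Pi^{mic}_C=\{\pi:m_C(\cP(\pi))\ne0\}.
\]
Let $C^*$ be the dense orbit in the projection of $T_C^*V$ to $V^*$, and put $\hat C=\kappa^{-1}(C^*)$.

An Arthur parameter $\psi$ with infinitesimal parameter $\lambda$ gives commuting $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$, $i=1,2$, in $\mathfrak j$ with $\sigma=r(h_1+h_2)$. Its orbit is $C_\psi=He_1$, and $C_{\psi^t}=He_2$. By definition $\Pi^{mic}_\psi=\Pi^{mic}_{C_\psi}$.

\begin{lemma}\label{lem:arthur}
For every Arthur parameter we have $\hat C_\psi=C_{\psi^t}$.
\end{lemma}

\begin{proof}
By \cite[\S\S6.4--6.6]{CFMMX}, $C_\psi^*$ is the orbit of $B(\,\cdot\,,f_2)$. Choose a maximal compact subgroup of $J$ containing the image of $\mathrm{SU}_2\times\mathrm{SU}_2$. Its conjugation satisfies $\tau_c(\sigma)=-\sigma$ and $\tau_c(e_2)=-f_2$. By Remark \ref{rmk:AO} we have $\kappa(-e_2)=B(\,\cdot\,,f_2)$. Finally, $-e_2\in He_2$.
\end{proof}

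\begin{theorem}\label{thm:hiraga}
\leavevmode
\begin{enumerate}
\item If \eqref{eq:main} holds for $\pi$, then $m_{\hat C}(\cP(|\AZ(\pi)|))=m_C(\cP(\pi))$ for every orbit $C$. In particular, $\pi\in\Pi_\psi^{mic}$ if and only if $|\AZ(\pi)|\in\Pi^{mic}_{\psi^t}$.
\item Assume Hypothesis \ref{hyp}, and define $\eta_C\in R_\lambda(G)$ by $(\eta_C,A)=(-1)^{\dim C}m_C(A)$. Then
\[
\AZ(\eta_C)=(-1)^{\dim H+\dim V+\dim C+\dim\hat C}\,\eta_{\hat C}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $m_{C^*}(\check A)=m_C(A)$ \cite[Theorem 5.5.5, Exercise IX.7]{KS}. For perverse sheaves these multiplicities are dimensions of Morse groups. They are therefore unchanged by the real linear isomorphism $\kappa$ and by the twist $\epsilon$. So $m_{\hat C}(\sS A)=m_C(A)$. Part (1) follows from this and Lemma \ref{lem:arthur}. Part (2) follows from this and Theorem \ref{thm:KL}, since $\sS$ is an involution on $K(H,V)$.
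\end{proof}

If $\psi$ is unipotent, then all members of $\Pi^{mic}_\psi$ and $\Pi^{mic}_{\psi^t}$ are unipotent representations. Theorem \ref{thm:A} applies to them for every connected reductive group, and Theorem \ref{thm:D} follows.

\end{document}
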